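\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\kk{\mathbf{k}}
\def\R{\mathcal{R}}
\def\F{\mathcal{F}}
\def\pp{\mathbf{p}}
\def\rk{\operatorname{rk}}
\def\vol{\operatorname{vol}}
\def\Vol{\operatorname{Vol}}
\def\Sym{\operatorname{Sym}}
\def\ch{\operatorname{ch}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}

\begin{document}
\title[The Brunn--Minkowski inequality for vector bundles]{The Brunn--Minkowski inequality for vector bundles and spaces of vector functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
The theory of Newton--Okounkov bodies turns multiplication of functions on an algebraic variety into Minkowski addition (\cite{Ok}, \cite{KK1}, \cite{KK2}, \cite{LM}). In this way Kaveh and Khovanskii \cite{KK1} deduced the Hodge index theorem and the Khovanskii--Teissier inequalities from the Brunn--Minkowski inequality. Their argument concerns scalar functions, that is, line bundles. In this paper we prove a Brunn--Minkowski inequality for vector functions, that is, for bundles of any rank. Minkowski addition becomes tensor product, and the new ingredient is semistability.

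Let $X$ be an irreducible $n$-dimensional variety over an algebraically closed field $\kk$ of any characteristic, and put $F=\kk(X)$. Let $U$ be a finite dimensional $\kk$-subspace which spans $F^r$ over $F$. For example, $U$ may be the space of sections of a generically generated vector bundle. Let $\delta(U)$ be the minimum of $\dim_\kk\phi(U)/\dim_FQ$ over all $F$-linear surjections $\phi:F^r\to Q\neq0$. If $U$ is semistable, this is just $\dim U/r$. For two such spaces, let $U*W$ be the $\kk$-span of the tensors $u\otimes_Fw$. Finally, fix local coordinates $x_1,\dots,x_n\in F$ at a smooth point and let $P$ be the span of the squarefree monomials in them. This space plays the part of the unit cube. Our main theorem (Theorem \ref{main}) states that
\begin{equation}\label{eq-intro}
\delta\big(P(U*W)\big)^{1/n}\ \ge\ \delta(U)^{1/n}+\delta(W)^{1/n}.
\end{equation}
The inequality does not involve the ranks, and it is sharp in all ranks and dimensions. In rank one a valuation reduces it to the inequality $|A+B+\{0,1\}^n|^{1/n}\ge|A|^{1/n}+|B|^{1/n}$ for finite sets $A,B\subset\mathbb Z^n$, which is a form of the classical Brunn--Minkowski inequality (see \cite{GT}). In rank $r$ a valuation produces $r$ sets, usually of different sizes, and this loses too much information (see Example \ref{ex-sharp}).

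We derive the following results from \eqref{eq-intro}.
\begin{enumerate}
\item A big line bundle on a variety fibered over $X$ defines a concave function $G$ on the Newton--Okounkov body of the generic fiber. The distribution of $G$ is canonical, and $\int G^n$ gives the volume of the line bundle (Theorem \ref{body}).
\item For a very ample line bundle, the growth of $\delta$ is given by a formula in intersection numbers (Theorem \ref{hilbert}).
\item The Brunn--Minkowski inequality in $\mathbb R^n$ extends to families of compact sets labeled by vectors (Theorem \ref{labeled}).
\item The Khovanskii--Teissier inequalities have a relative form (Theorem \ref{relBM}, Corollary \ref{relAF}). In characteristic zero, ample vector bundles have a numerically defined volume whose $n$-th root is superadditive under tensor product (Theorem \ref{bundles}).
\item On an abelian variety \eqref{eq-intro} becomes an inequality for Chern characters (Theorem \ref{abelian}). For two line bundles on a surface it is the Hodge index inequality, and for two equal bundles on a surface it is Bogomolov's inequality.
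\end{enumerate}

The proof of the main theorem needs only linear algebra and Kummer theory. It does not use the classical Brunn--Minkowski inequality, so it gives a proof of that inequality too. Let us describe the idea. After a small enlargement, $U$ interpolates arbitrary jets of order $<a$ at $M$ general points, as long as $Ma^n/n!$ is somewhat smaller than $\delta(U)$. We use the same points for $U$ and $W$. Orders of jets add under tensor product, and this gives \eqref{eq-intro} with an error. The error disappears when we extract roots of high degree from the coordinates.

Section 2 treats the invariant $\delta$ and Section 3 treats interpolation. Section 4 contains the main theorem and the results (1) and (2). The remaining results are in Section 5. We do not determine the cases of equality in \eqref{eq-intro}.

Let us compare with earlier work. Ross and Toma \cite{RT} proved higher rank Khovanskii--Teissier inequalities for the Chern classes of one ample bundle. Kaveh, Khovanskii and Spink \cite{KKS} proved an Alexandrov--Fenchel inequality for the numbers of zeros of vector-valued Laurent polynomials, where the operation is direct sum. For $n=1$, inequality \eqref{eq-intro} has the shape of the tensor product theorem for semistable bundles (see \cite[Chapter 3]{HL}), which in any dimension concerns only first Chern classes. An analytic relative is the entropy power inequality with quantum conditioning \cite{DeP}. To our knowledge, \eqref{eq-intro} is new in higher rank for every $n\ge2$.

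Result (1) uses the concave transform of Boucksom and Chen \cite{BC}. Over a curve it goes back to Chen \cite{Chen}. Finski \cite{Fin} allows a base of any dimension, but uses slopes with respect to a polarization, and these do not determine the volume. Result (2) is modeled on the arithmetic Nakai--Moishezon theorem of Zhang \cite{Zhang}. On complex manifolds, conditions on subvarieties like those in (2) and (4) govern equations of Monge--Amp\`ere type (\cite{DP}, \cite{FM}). Our proofs are algebraic and allow singularities and any characteristic.

Some steps of the proof have precedents. K\"uchle \cite{Ku} showed that many general points detect the volume of a line bundle. Lemma \ref{product} is the product rule for jet ampleness \cite{BS}. Looking for a repetition in a chain of base loci is familiar from \cite{EKL}, and removing an error term by coverings is familiar from \cite{Par}.

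\section{A density theory for spaces of vector functions}
Throughout, $\kk$ is algebraically closed, varieties are reduced and irreducible, $\dim X=n\ge1$ and $F=\kk(X)$. We fix a separating transcendence basis $x_1,\dots,x_n$ of $F$ over $\kk$ and put
$$P=\langle x^\alpha\mid\alpha\in\{0,1\}^n\rangle,\qquad S=\langle1,x_1,\dots,x_n\rangle .$$
Brackets and products of subspaces denote spans over $\kk$, and $\dim$ without a subscript is the dimension over $\kk$.

\subsection{Spaces of vector functions and their products}
By a {\it space} we mean a non-zero finite dimensional $\kk$-subspace $U$ of a vector space over $F$. We write $FU$ for its $F$-span and $\rk U=\dim_FFU$. A {\it quotient} of $U$ is a space $\phi(U)$, where $\phi:FU\to Q\ne0$ is an $F$-linear surjection. The {\it product} $U*W$ is the $\kk$-span of the tensors $u\otimes w$ in $FU\otimes_FFW$, where $u\in U$ and $w\in W$. If $U$ and $W$ lie in an $F$-algebra without zero divisors, then their usual product $UW$ is a quotient of $U*W$.

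\begin{Def}
The {\it density} of $U$ is $\mu(U)=\dim U/\rk U$. The {\it minimal density} $\delta(U)$ is the least density of a quotient of $U$. The space is {\it semistable} if $\delta(U)=\mu(U)$. We put $\rho(U)=\delta(U)^{1/n}$, and by convention $\rho(0)=+\infty$.
\end{Def}

\begin{Ex}
1) A space of rank one is semistable, and $\delta(U)=\dim U$.

2) The space $\langle(1,0),(0,x_1),(x_2,x_2)\rangle\subset F^2$ meets each $F$-line in dimension at most one. So it is semistable, with $\delta=3/2$.

3) Let $E$ be a Gieseker semistable bundle on a polarized variety in characteristic zero. Then $H^0(E(m))$ is semistable for all $m$ beyond a bound which depends only on the variety and the Hilbert polynomial. This is the theorem of Le Potier and Simpson \cite[Theorem 4.4.1]{HL}.
\end{Ex}

\begin{Prop}[Elementary properties]\label{elem}
\

\noindent 1) If $U'$ is a quotient of $U$, then $\rho(U')\ge\rho(U)$.

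\noindent 2) If $U\subset U'$ and $FU=FU'$, then $\rho(U')\ge\rho(U)$.

\noindent 3) Let $0=V_0\subset\dots\subset V_l=FU$ be $F$-subspaces. Suppose that for each $i$ the image $U_i$ of $U\cap V_i$ in $V_i/V_{i-1}$ spans this factor. Then $\rho(U)\ge\min_i\rho(U_i)$.

\noindent 4) We have $\rho(U+U')\ge\min(\rho(U),\rho(U'))$ and $\rho(U*W)\ge\rho(U)$.
\end{Prop}
\begin{proof}
Parts 1) and 2) follow from the definition. For 3), take a surjection $\phi:FU\to Q$ and put $Q_i=\phi(V_i)$. If $Q_i\neq Q_{i-1}$, the image of $\phi(U)\cap Q_i$ in $Q_i/Q_{i-1}$ contains a quotient of $U_i$ which spans $Q_i/Q_{i-1}$. So its dimension is at least $\delta(U_i)\dim_FQ_i/Q_{i-1}$. Now sum over $i$.

The first claim in 4) follows from 1)--3) with $V_1=FU$. The second follows from the first, because $U*W$ is a finite sum of spaces $U\otimes w$.
\end{proof}

\subsection{The Harder--Narasimhan filtration of a space}
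For $t>0$ let $\F^tU$ be the sum of the spans $FW$ over all spaces $W\subset U$ with $\rho(W)\ge t$. By Proposition \ref{elem}, $U\cap\F^tU$ spans $\F^tU$ and $\rho(U\cap\F^tU)\ge t$. Since $\rho$ takes finitely many values on the subspaces of $U$, there are numbers $\rho_1(U)\ge\dots\ge\rho_r(U)$, where $r=\rk U$, such that
$$\dim_F\F^tU=\#\{i\mid\rho_i(U)\ge t\}.$$
Clearly $\rho_r(U)=\rho(U)$, and $U\subset U'$ implies $\rho_i(U)\le\rho_i(U')$.

\begin{Prop}\label{HN}
1) The subspace $\F^tU$ is the largest $F$-subspace $V\subset FU$ which maximizes $\psi_t(V)=\dim(U\cap V)-t^n\dim_FV$.

2) We have $\dim U=\sum_i\rho_i(U)^n$.
\end{Prop}
\begin{proof}
1) We have $\psi_t(V+V')+\psi_t(V\cap V')\ge\psi_t(V)+\psi_t(V')$. So a sum of maximizers is a maximizer, and there is a largest one, say $V_0$. A subspace $V$ satisfies $\psi_t(V)\ge\psi_t(V')$ for all $V'\subset V$ exactly when $U\cap V$ spans $V$ and $\rho(U\cap V)\ge t$. Applied to $V_0$, this gives $V_0\subset\F^tU$. Applied to $\F^tU$, it gives $\psi_t(\F^tU)\ge\psi_t(V_0)$. Hence $V_0=\F^tU$.

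2) The maximum of $\psi_t$ is a continuous piecewise linear function of $t^n$. It equals $\dim U$ at $t=0$ and vanishes for large $t$. By 1) its slope is $-\dim_F\F^tU$. Therefore $\dim U=\int_0^\infty\dim_F\F^tU\,d(t^n)$.
\end{proof}

\begin{Cor}\label{invariant}
Let a group act on $FU$ by $\kk$-linear, $F$-semilinear maps which preserve $U$. Then $\delta(U)$ is attained on the quotient by an invariant subspace $V$ which is spanned by $U\cap V$.
\end{Cor}
\begin{proof}
Take $t>\rho(U)$ and $V=\F^tU$. This subspace is invariant and proper, so $\psi_t(V)>\psi_t(FU)$. This says that the quotient by $V$ has density less than $t^n$. If $t$ is close enough to $\rho(U)$, this density is $\delta(U)$.
\end{proof}

\subsection{Dilation of a space}\label{sec-dilation}
Choose a smooth point of $X$ at which the $x_i$ are regular and the $dx_i$ are independent. Adding constants to the $x_i$ does not change $P$, so we may assume that they vanish at this point. The exponent of the lexicographically lowest Taylor term defines a valuation $F^*\to\mathbb Z^n$ which sends $x_1,\dots,x_n$ to a basis.

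Let $q$ be prime to the characteristic and put $F_q=F(y_1,\dots,y_n)$, where $y_i^q=x_i$. The valuation shows that the $x_i$ generate a subgroup of order $q^n$ in $F^*/(F^*)^q$. By Kummer theory, $F_q/F$ is a Galois extension of degree $q^n$. The field $F_q$ is again the function field of an $n$-dimensional variety, and the $y_i$ form a separating transcendence basis. Put
$$K_j=\langle y^\alpha\mid 0\le\alpha_i<j\text{ for all }i\rangle .$$
The monomials in $K_q$ form a basis of $F_q$ over $F$. Hence for every space $T$ over $F$ we have, inside $F_q\otimes_FFT$,
\begin{equation}\label{eq-cubes}
\dim K_qT=q^n\dim T,\qquad K_{2q}T=K_qPT.
\end{equation}

\begin{Prop}\label{dilation}
As a space over $F_q$, the space $K_qU$ has the same rank as $U$, and $\delta(K_qU)=q^n\delta(U)$.
\end{Prop}
\begin{proof}
The space $K_qU$ spans $F_q\otimes_FFU$ and is preserved by the Galois group. Galois invariant subspaces are defined over $F$. By Corollary \ref{invariant} it suffices to consider surjections $\phi$ defined over $F$. For these $\phi(K_qU)=K_q\phi(U)$, and we apply \eqref{eq-cubes}.
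\end{proof}

\section{Interpolation at multiple points}
\subsection{Interpolating spaces}
Let $U$ be a space of rank $r$. Choose a basis of $FU$, so that $U\subset F^r$. Let $X^\circ\subset X$ be a smooth dense open set on which the elements of $U$ and the $x_i$ are regular and the $dx_i$ are independent. For $p\in X^\circ$ and $a\ge1$ put $J^a_p=(\mathcal O_p/\mathfrak m_p^a)^r$. Its dimension is $r\ell(a)$, where
$$\ell(a)=\binom{a+n-1}{n}.$$
The word {\it general} always refers to a dense Zariski open set.

\begin{Def}
The space $U$ is {\it $(M,a)$-interpolating} if the map $U\to\bigoplus_{i=1}^MJ^a_{p_i}$ is onto for general $(p_1,\dots,p_M)\in X^M$.
\end{Def}

A change of basis is regular and invertible at a general point. So neither this property, nor the kernel of the map for general points, depends on the basis.

\begin{Lem}\label{easy}
1) If $U$ is $(M,a)$-interpolating, then $\delta(U)\ge M\ell(a)$.

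2) Let $U'\subset U$ be spaces with $FU'\ne FU$. If $U'$ and the image of $U$ in $FU/FU'$ are $(M,a)$-interpolating, then so is $U$.
\end{Lem}
\begin{proof}
In a suitable basis a surjection $FU\to Q$ is a coordinate projection. So each quotient of an $(M,a)$-interpolating space is $(M,a)$-interpolating, and 1) follows by counting dimensions. For 2), choose a basis which begins with a basis of $FU'$. First match the last coordinates of the given jets. Then correct the first coordinates by an element of $U'$.
\end{proof}

\begin{Lem}\label{product}
If $U$ is $(M,a)$-interpolating and $W$ is $(M,b)$-interpolating, then $U*W$ is $(M,a+b-1)$-interpolating.
\end{Lem}
\begin{proof}
Fix general points $p_1,\dots,p_M$, an index $i$, and local coordinates $z$ centered at $p_i$. A monomial of degree $c\le a+b-2$ can be written as $z^\alpha z^\beta$ with $|\alpha|<a$ and $|\beta|<b$. Let $e$ and $f$ be basis vectors of $FU$ and $FW$. Choose $u\in U$ and $w\in W$ whose jets are $z^\alpha e$ and $z^\beta f$ at $p_i$, and zero at the other points. Then $u\otimes w$ is congruent to $z^{\alpha+\beta}e\otimes f$ modulo $\mathfrak m_{p_i}^{c+1}$, and it vanishes to order at least $a+b$ at the other points. By descending induction on $c$, the jets of these products span $\bigoplus_iJ_{p_i}^{a+b-1}$.
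\end{proof}

\subsection{The interpolation theorem}
We now prove an approximate converse of Lemma \ref{easy}, 1).

\begin{Th}[Interpolation theorem]\label{interp}
Let $U$ be a space of rank $r$ and let $M,a\ge1$. If $(M+r-2)\ell(a)<\delta(U)$, then $S^{a-1}U$ is $(M,a)$-interpolating.
\end{Th}
\begin{proof}
For $\pp=(p_1,\dots,p_j)$ let $U(\pp)$ be the kernel of $U\to\bigoplus_iJ^a_{p_i}$, and let $V(\pp)$ be its $F$-span. Over a dense open set $\Omega_j\subset(X^\circ)^j$ the kernels $U(\pp)$ form a vector bundle. Linear independence over $F$ is an open condition on tuples of elements of $U$. So after shrinking $\Omega_j$, the dimension of $V(\pp)$ over $F$ has a constant value $r_j$. We have $r=r_0\ge r_1\ge\cdots$. Also $r_{M+r-2}\ge1$, because
$$\dim U\ge r\delta(U)>(M+r-2)\,r\ell(a).$$

{\it Step 1. There are $j\ge M-1$ and a subspace $V'\ne0$ such that $V(\pp)=V'$ for general $\pp\in X^j$.}

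If $r_{M-1}=r$, take $j=M-1$ and $V'=FU$. Otherwise the $r$ numbers $r_{M-1},\dots,r_{M+r-2}$ lie between $1$ and $r-1$. Hence $r_j=r_{j+1}\ge1$ for some $j\ge M-1$. For a general tuple $(p_1,\dots,p_{2j})$ and $1\le i\le j$ we then have
$$V(p_i,\dots,p_{i+j-1})=V(p_i,\dots,p_{i+j})=V(p_{i+1},\dots,p_{i+j}),$$
since the middle subspace is contained in the other two and has the same dimension. It follows that $V(p_1,\dots,p_j)=V(p_{j+1},\dots,p_{2j})$. Fix a general value of $(p_{j+1},\dots,p_{2j})$ and let $V'$ be the right-hand side.

{\it Step 2. The space $S^{a-1}(U\cap V')$ is $(M,a)$-interpolating.}

Note that $U\cap V'$ spans $V'$. Choose a basis of $FU$ which begins with a basis of $V'$, and shrink $X^\circ$ accordingly. Shrink $\Omega_j$ so that $V(\pp)=V'$ on it. Consider the pairs $(\pp,p)\in\Omega_j\times X^\circ$ for which the evaluation $U(\pp)\to\kk^{r_j}$ at $p$ is onto. They form an open set. It is non-empty, because $U(\pp)$ spans $V'$ over $F$.

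So for a general tuple $(p_1,\dots,p_{j+1})$ and each $i$, there are elements of $U\cap V'$ which have any prescribed value at $p_i$ and zero jets at the other $j$ points. The space $S^{a-1}$ maps onto $\mathcal O_{p_i}/\mathfrak m_{p_i}^a$. By Nakayama's lemma, combinations of these elements with coefficients in $S^{a-1}$ have any prescribed jet at $p_i$. Their jets at the other points are still zero. Since $j+1\ge M$, Step 2 follows.

{\it Step 3.} We finish by induction on $r$. If $V'=FU$, which is always the case for $r=1$, we are done. Otherwise let $U''$ be the image of $U$ in $FU/V'$. It has smaller rank and $\delta(U'')\ge\delta(U)$. So $S^{a-1}U''$ is $(M,a)$-interpolating. Apply Lemma \ref{easy}, 2) to $S^{a-1}(U\cap V')\subset S^{a-1}U$.
\end{proof}

\section{Main theorem and the convex body of a fibration}
\subsection{The Brunn--Minkowski inequality in higher rank}

\begin{Th}[Main theorem]\label{main}
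For any two spaces $U$ and $W$ of vector functions on $X$,
$$\rho\big(P(U*W)\big)\ge\rho(U)+\rho(W).$$
\end{Th}
\begin{proof}
Fix a surjection $\phi:FU\otimes_FFW\to Q\ne0$ and put $T=\phi(U*W)$. We must show that $\dim PT\ge(\rho(U)+\rho(W))^n\dim_FQ$.

Fix $a,b\ge1$ and let $r$ be the larger of the two ranks. For large $q$ prime to the characteristic put
$$\kappa=\min\Big(\frac{\delta(U)}{\ell(a)},\frac{\delta(W)}{\ell(b)}\Big),\qquad M=\lfloor\kappa q^n\rfloor-r.$$
We work over the field $F_q$ of Section \ref{sec-dilation}, with the coordinates $y_i$. By Proposition \ref{dilation}, Theorem \ref{interp} applies to $K_qU$ with the numbers $(M,a)$, and to $K_qW$ with the numbers $(M,b)$. Hence $K_{q+a}U$ is $(M,a)$-interpolating and $K_{q+b}W$ is $(M,b)$-interpolating. By Lemma \ref{product}, the space $K_{2q+a+b}(U*W)$ is $(M,a+b-1)$-interpolating. Now Lemma \ref{easy}, 1) and \eqref{eq-cubes} give
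\begin{align*}
M\,\ell(a+b-1)\dim_FQ&\le\dim K_{2q+a+b}T\\
&\le\dim K_{2q}T+\big((2q+a+b)^n-(2q)^n\big)\dim T\\
&=q^n\dim PT+O(q^{n-1}).
\end{align*}
Dividing by $q^n$ and letting $q\to\infty$, we obtain
$$\dim PT\ge\kappa\,\ell(a+b-1)\dim_FQ .$$
Finally take $a=\lceil\lambda\rho(U)\rceil$ and $b=\lceil\lambda\rho(W)\rceil$, and let $\lambda\to\infty$. Then $\kappa\sim n!/\lambda^n$ and $\ell(a+b-1)\sim\lambda^n(\rho(U)+\rho(W))^n/n!$. The theorem follows.
\end{proof}

\begin{Cor}\label{filtered}
For all $s,t>0$ we have $\F^sU\otimes_F\F^tW\subset\F^{s+t}\big(P(U*W)\big)$. Consequently
$$\dim P(U*W)\ge\sum_{i,j}\big(\rho_i(U)+\rho_j(W)\big)^n.$$
\end{Cor}
\begin{proof}
For the inclusion, apply Theorem \ref{main} to $U\cap\F^sU$ and $W\cap\F^tW$. Choose bases of $FU$ and $FW$ adapted to the filtrations. Their tensor products show that $\dim_F\F^t(P(U*W))$ is at least the number of pairs $(i,j)$ with $\rho_i(U)+\rho_j(W)\ge t$. Now use Proposition \ref{HN}, 2).
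\end{proof}

\begin{Ex}[Sums of cubes]\label{ex-sharp}
The space $P^{a-1}$ has dimension $a^n$. For $U=\bigoplus_iP^{a_i-1}$ and $W=\bigoplus_jP^{b_j-1}$ we have $P(U*W)=\bigoplus_{i,j}P^{a_i+b_j-1}$. So equality holds in Theorem \ref{main} and in Corollary \ref{filtered}. The case $U=W=\kk$ shows that $P$ cannot be omitted.

For $n\ge2$ one cannot replace $\delta$ by the density $\mu$. Indeed, for $U=\kk\oplus P^{a-1}$ the ratio $\mu(P(U*U))/\mu(U)$ tends to $2^{n-1}+1<2^n$ as $a\to\infty$.
\end{Ex}

\subsection{Convex body associated to a line bundle on a fibration}
From now on $X$ is projective. Let $\pi:Y\to X$ be a surjective morphism of projective varieties, $\dim Y=n+d$, with generic fiber $Y_\eta$. Sections of a line bundle $L$ on $Y$ are vector functions on $X$, since they lie in the $F$-vector space $H^0(Y_\eta,L)$.

In this subsection $d\ge1$, the fiber $Y_\eta$ is geometrically integral and $L$ is big. Put $U_m=H^0(Y,L^m)$ and $V_m=FU_m$. Recall that $\dim U_m\sim\vol(L)m^{n+d}/(n+d)!$. By Kodaira's lemma, the graded series $V_\bullet$ on $Y_\eta$ contains an ample series in the sense of \cite{BC}. Extend scalars to $\bar F$ and fix local coordinates at a smooth point of the fiber. This defines the Newton--Okounkov body $\Delta=\Delta(V_\bullet)\subset\mathbb R^d$, and $\dim_FV_m\sim\Vol(\Delta)m^d$ with $\Vol(\Delta)>0$.

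We use the following result \cite[Theorem A]{BC}. Let each $V_m$ carry a decreasing, left-continuous real filtration $\mathcal G$ such that
\begin{itemize}
\item $\mathcal G^sV_a\cdot\mathcal G^tV_b\subset\mathcal G^{s+t}V_{a+b}$;
\item $\mathcal G^0V_m=V_m$, and $\mathcal G^tV_m=0$ for $t>Cm$, where $C$ is a constant.
\end{itemize}
Let $\Delta^t$ be the body of the series $\bigoplus_m\mathcal G^{tm}V_m$. Then $G(u)=\sup\{t\mid u\in\Delta^t\}$ is a concave upper semicontinuous function on $\Delta$. Moreover, the jumps $e_{m,i}$ of the filtration on $V_m$ satisfy $m^{-d}\sum_i\varphi(e_{m,i}/m)\to\int_\Delta\varphi(G)$ for every continuous $\varphi$.

\begin{Th}\label{body}
There is a bounded concave function $G_L\ge0$ on $\Delta$ such that, for every continuous $\varphi$,
$$\lim_{m\to\infty}\frac1{m^d}\sum_i\varphi\Big(\frac{\rho_i(U_m)}m\Big)=\int_\Delta\varphi(G_L(u))\,du .$$
The convex body $\widehat\Delta(L)=\{(z,u)\mid u\in\Delta,\ z\in[0,G_L(u)]^n\}$ satisfies
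$$\vol(L)=(n+d)!\,\Vol\widehat\Delta(L),\qquad\widehat\Delta(L_1)+\widehat\Delta(L_2)\subset\widehat\Delta(L_1\otimes L_2).$$
\end{Th}
\begin{proof}
Put $U_m^\circ=\{f\in U_m\mid Pf\subset U_m\}$. Define $\mathcal G^tV_m=\F^tU_m^\circ$ for $t>0$, and $\mathcal G^tV_m=V_m$ for $t\le0$.

Let $W\subset U_a^\circ$ and $W'\subset U_b^\circ$ be spaces. Since $P\cdot PWW'=(PW)(PW')$, we have $PWW'\subset U^\circ_{a+b}$. By the main theorem, $\rho(PWW')\ge\rho(W)+\rho(W')$. Also $WU_b\subset U^\circ_{a+b}$ and $\rho(WU_b)\ge\rho(W)$. So the filtration is multiplicative.

Next suppose that $W\subset U_a^\circ$ and $\rho(W)\ge ta$, where $t>0$. For $m=ja$, the space $P^{j-1}W^jU_m\subset U_{2m}$ has $\rho\ge tm$ and rank at least $\dim_FV_m$. Hence $\dim U_{2m}\ge(tm)^n\dim_FV_m$. Letting $j\to\infty$ gives a bound for $t$ which is independent of $a$ and $W$. So the result of Boucksom and Chen applies and gives a function $G_L$. The positive jumps of $\mathcal G$ are the numbers $\rho_i(U_m^\circ)$.

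Because $L$ is big, each $x_i$ is a ratio of two sections of a power of $L$. So there are $c$ and $0\ne g\in U_c$ with $gP\subset U_c$. Then $gU_m\subset U_{m+c}^\circ$, and therefore
$$\rho_i(U_m^\circ)\le\rho_i(U_m)\le\rho_i(U^\circ_{m+c}),$$
where a missing term on the left is read as $0$. This proves the limit formula for non-decreasing $\varphi\ge0$, and hence for all $\varphi$. Taking $\varphi(t)=t^n$ and using Proposition \ref{HN}, 2), we get the formula for $\vol(L)$.

The proof of multiplicativity works equally well for sections of $L_1^m$ and $L_2^m$. It gives $\Delta^s(L_1)+\Delta^t(L_2)\subset\Delta^{s+t}(L_1\otimes L_2)$. So $G_{L_1\otimes L_2}(u_1+u_2)\ge G_{L_1}(u_1)+G_{L_2}(u_2)$, which is the last inclusion.
\end{proof}

\subsection{A Hilbert theorem for the minimal density}\label{sec-hilbert}
We drop the extra assumptions on $d$ and $Y_\eta$. Call a closed subvariety $Z\subset Y$ {\it horizontal} if $\pi(Z)=X$. For an ample class $L$ and a horizontal $Z$ of dimension $n+e$ put
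$$h_L(Z)=\frac{e!}{(n+e)!}\cdot\frac{(L^{n+e}\cdot Z)}{(L^e\cdot Z_\eta)},\qquad \nu(L)=\inf_Zh_L(Z)^{1/n}.$$
The infimum is over all horizontal subvarieties, including $Y$.

Embed $Y$ in a projective space and let $L=\mathcal O_Y(1)$. Let $R=\bigoplus R_m$ be the homogeneous coordinate ring of $Y$. Then $\R=\bigoplus FR_m$ is the homogeneous coordinate ring of $Y_\eta$ in the projective space over $F$. Define $R(Z)$ in the same way for a horizontal $Z$. Hilbert's theorem on the degree, applied to $Z$ and to $Z_\eta$, gives
\begin{equation}\label{eq-hilb}
\mu(R_m(Z))\sim h_L(Z)\,m^n.
\end{equation}
As before, clearing the denominators of the $x_i$ gives a number $c$ and an element $g$, depending on $Z$, such that
\begin{equation}\label{eq-g}
0\ne g\in R_c(Z),\qquad gP\subset R_c(Z).
\end{equation}

\begin{Th}\label{hilbert}
We have $\lim_{m\to\infty}\rho(R_m)/m=\nu(L)$.
\end{Th}
\begin{proof}
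Each $R_m(Z)$ is a quotient of $R_m$. So by \eqref{eq-hilb} the upper limit is at most $\nu(L)$. For the lower limit we use induction on $d$. Fix $0<\tau<\nu(L)$. By induction, each horizontal $Z\neq Y$ satisfies $\rho(R_m(Z))\ge\tau m$ for large $m$. If $d=0$ there is no such $Z$.

For a homogeneous ideal $I\subset R$ let $R_m[I]$ be the image of $R_m$ in $(\R/I\R)_m$. We claim that for $I\ne0$ there is a constant $C$ such that
\begin{equation}\label{eq-ideal}
\rho(R_m[I])\ge\tau m-C\quad\text{for all }m\ge0.
\end{equation}
First let $I$ be prime, with zero set $Z$. Then $\operatorname{Proj}(\R/I\R)=Z_\eta$. So for large $m$ we have $R_m[I]=R_m(Z)$ if $Z$ is horizontal, and $R_m[I]=0$ otherwise. Thus \eqref{eq-ideal} holds.

In general there is a chain $I=I_0\subset\dots\subset I_l=R$ with $I_i=I_{i-1}+Rf_i$, where $f_i$ is homogeneous of degree $d_i$ and $\mathfrak p_i=(I_{i-1}:f_i)$ is prime \cite[I.7.4]{Hart}. Each $\mathfrak p_i$ contains $I$, so it is non-zero. Multiplication by $f_i$ maps $(\R/\mathfrak p_i\R)_{m-d_i}$ onto $(I_i\R/I_{i-1}\R)_m$, and it sends $R_{m-d_i}$ into $R_m$. So \eqref{eq-ideal} follows from the prime case and Proposition \ref{elem}.

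Now take $c$ and $g$ as in \eqref{eq-g} for $Z=Y$. Since $h_L(Y)>\tau^n$, we have $\mu(R_{m_0-c})\ge(\tau m_0)^n$ for some large $m_0$. By Proposition \ref{HN}, 2), this gives $\rho_1(R_{m_0-c})\ge\tau m_0$. So $R_{m_0-c}$ contains a space with $\rho\ge\tau m_0$. Multiplying it by $g$, we get a space $W$ such that
$$\rho(W)\ge\tau m_0,\qquad PW\subset R_{m_0}.$$

Let $I=RW$, and filter $\R_m$ by the subspaces $(I^j\R)_m$, $j\ge0$. These vanish for $jm_0>m$. Multiplication maps
$$(FW)^{\otimes j}\otimes_F(\R/I\R)_{m-jm_0}$$
onto the factor $(I^j\R/I^{j+1}\R)_m$. The space $P^jW^jR_{m-jm_0}$ lies in $R_m\cap I^j\R$. If the factor is non-zero, the image of this space spans it and is a quotient of
$$P^j\big(\underbrace{W*\dots*W}_{j}*R_{m-jm_0}[I]\big).$$
By \eqref{eq-ideal} and $j$ applications of the main theorem, the last space has
$$\rho\ge j\tau m_0+\tau(m-jm_0)-C=\tau m-C.$$
Proposition \ref{elem} now gives $\rho(R_m)\ge\tau m-C$.
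\end{proof}

\section{Applications}
\subsection{The Brunn--Minkowski inequality for labeled sets}
A {\it labeled family} $\mathcal A$ is a finite collection of pairs $(A_i,e_i)$, where the $A_i\subset\mathbb R^n$ are non-empty compact sets and the vectors $e_i$ span $\kk^r$, $r\geq 1$. Such families of polytopes describe the sections of toric vector bundles \cite{DJS}. For a surjection $\phi:\kk^r\to Q\ne0$ put
$$\Vol_\phi(\mathcal A)=\int_{\mathbb R^n}\dim\langle\phi(e_i)\mid z\in A_i\rangle\,dz,\qquad\delta(\mathcal A)=\min_\phi\frac{\Vol_\phi(\mathcal A)}{\dim Q}.$$
For a single set, $\delta$ is its volume. The {\it sum} of $\mathcal A$ and $\mathcal B=\{(B_j,f_j)\}$ is the family $\mathcal A+\mathcal B=\{(A_i+B_j,\ e_i\otimes f_j)\}$.

\begin{Th}\label{labeled}
We have $\delta(\mathcal A+\mathcal B)^{1/n}\ge\delta(\mathcal A)^{1/n}+\delta(\mathcal B)^{1/n}$.
\end{Th}
\begin{proof}
First suppose that all the sets are unions of cubes $\alpha+[0,1]^n$, $\alpha\in\mathbb Z^n$. Let $F=\kk(x_1,\dots,x_n)$. Let $U_{\mathcal A}\subset F^r$ be spanned by the vectors $x^\alpha e_i$ with $\alpha+[0,1]^n\subset A_i$. For $\phi$ defined over $\kk$ we have $\dim\phi(U_{\mathcal A})=\Vol_\phi(\mathcal A)$.

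The torus $(\kk^*)^n$ acts on $F^r$ and preserves $U_{\mathcal A}$. An invariant $F$-subspace which is spanned by elements of $U_{\mathcal A}$ is spanned by weight vectors $x^\alpha e$, so it is defined over $\kk$. Corollary \ref{invariant} gives $\delta(U_{\mathcal A})=\delta(\mathcal A)$. Since $[0,1]^n+[0,1]^n=\{0,1\}^n+[0,1]^n$, we have $U_{\mathcal A+\mathcal B}=P(U_{\mathcal A}*U_{\mathcal B})$. So the inequality follows from Theorem \ref{main}. By homogeneity it also holds for unions of cubes of the grid $2^{-m}\mathbb Z^n$.

In general, replace each set by the union of the closed cubes of this grid which meet it. This does not decrease $\delta(\mathcal A)$ or $\delta(\mathcal B)$. As $m\to\infty$ the sums of the new sets decrease to $A_i+B_j$. So for each $\phi$ the corresponding integrals converge to $\Vol_\phi(\mathcal A+\mathcal B)$.
\end{proof}

\begin{Ex}
Let $A_1,\dots,A_l$ be disjoint compact sets, each of volume at most $v>0$, with total volume $rv$. Label them by general vectors in $\kk^r$. A proper subspace of dimension $j$ contains at most $j$ labels, so $\delta(\mathcal A)=v$. Hence for each non-empty compact set $B$,
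$$\int_{\mathbb R^n}\min\big(r,\ \#\{i\mid z\in A_i+B\}\big)\,dz\ \ge\ r\big(v^{1/n}+\Vol(B)^{1/n}\big)^n.$$
\end{Ex}

\subsection{Relative Brunn--Minkowski and Alexandrov--Fenchel inequalities}
Let $\pi:Y\to X$ be as in Section \ref{sec-hilbert}. We now write divisor classes additively. The function $\nu$ is defined on the cone of real ample classes on $Y$, and it is homogeneous of degree one.

If $L'-(1-\varepsilon)L$ and $(1+\varepsilon)L-L'$ are ample, where $0<\varepsilon<1$, then monotonicity of intersection numbers gives
\begin{equation}\label{eq-cont}
\frac{(1-\varepsilon)^{n+d}}{(1+\varepsilon)^d}\le\frac{h_{L'}(Z)}{h_L(Z)}\le\frac{(1+\varepsilon)^{n+d}}{(1-\varepsilon)^d}
\end{equation}
for all horizontal $Z$. In particular $\nu$ is continuous.

\begin{Th}[Relative Brunn--Minkowski inequality]\label{relBM}
For ample classes $L'$ and $L''$ on $Y$ we have $\nu(L'+L'')\ge\nu(L')+\nu(L'')$.
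\end{Th}
\begin{proof}
By continuity and homogeneity we may assume that $L'$ and $L''$ are very ample. Let $R'$ and $R''$ be the corresponding coordinate rings. The coordinate ring of the Segre embedding has the components $R_m=R'_mR''_m$. For a horizontal $Z$, the space $PR_m(Z)$ is a quotient of $P(R'_m*R''_m)$. By \eqref{eq-g} and the main theorem,
$$\dim R_{m+c}(Z)\ge\dim PR_m(Z)\ge\big(\rho(R'_m)+\rho(R''_m)\big)^n\rk R_m(Z).$$
Let $m\to\infty$. Theorem \ref{hilbert} gives $h_{L'+L''}(Z)\ge(\nu(L')+\nu(L''))^n$.
\end{proof}

For $Y=X$ this is the Brunn--Minkowski inequality for self-intersection numbers. Call an ample class $L$ {\it stable over $X$} if $\inf_{Z\neq Y}h_L(Z)>h_L(Y)$.

\begin{Cor}[Relative Alexandrov--Fenchel inequality]\label{relAF}
Let $L$ be stable over $X$ and put $N=n+d$. Then the function $D\mapsto\big((D^N)/(D^d\cdot Y_\eta)\big)^{1/n}$ is concave near $L$. If $n\ge2$ and $B$ is the pull-back of any divisor class on $X$, then
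$$(L^{N-1}\cdot B)^2\ \ge\ \frac{n(N-1)}{(n-1)N}\,(L^N)\,(L^{N-2}\cdot B^2).$$
\end{Cor}
\begin{proof}
By \eqref{eq-cont} stability is an open condition. So $h_D(Y)^{1/n}=\nu(D)$ near $L$, and this function is concave by Theorem \ref{relBM}. On the line $D=L+tB$ the denominator $(D^d\cdot Y_\eta)$ is constant. Hence $f(t)=((L+tB)^N)$ satisfies $nff''\le(n-1)(f')^2$ at $t=0$. This is the stated inequality.
\end{proof}

The Khovanskii--Teissier inequality has the factor $1$ in place of $\frac{n(N-1)}{(n-1)N}$, which is larger than $1$ when $d>0$. The improvement fails without stability, as $\mathbb P(\mathcal O(1)\oplus\mathcal O(2))\to\mathbb P^2$ shows. For $Y=\mathbb P(E)$ over a surface, with $L=\mathcal O(1)$ and $B=\pi^*c_1(E)$, the inequality reads $2rc_2\ge(r-1)c_1^2$, where $r=\rk E$. This is Bogomolov's inequality \cite{Bog}.

\begin{Ex}[Flag variety]
Let $Y\subset\mathbb P^2\times\mathbb P^2$ be the flag variety, $\pi$ the first projection, and $L=aH_1+bH_2$ with $a,b>0$. Then $h_L(Y)=a(a+b)/2$. A horizontal surface $Z$ has class $uH_1+vH_2$ with $u\ge0$ and $v\ge1$, so $h_L(Z)\ge a(a+2b)/2$. Thus every ample class is stable. This also shows that $\nu$ cannot be computed from the $n$-dimensional subvarieties alone.
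\end{Ex}

\subsection{Tensor products of ample vector bundles}
For an ample vector bundle $E$ on $X$, let $\nu(E)$ be the value of $\nu$ on the class $\mathcal O(1)$ of the fibration $\mathbb P(E)\to X$ of one-dimensional quotients. For a line bundle, $n!\,\nu(E)^n$ is the self-intersection number.

\begin{Th}\label{bundles}
In characteristic zero, $\nu(E\otimes E')\ge\nu(E)+\nu(E')$ for all ample vector bundles $E$ and $E'$.
\end{Th}
\begin{proof}
Choose an ample line bundle $A$ such that $E\otimes A$ and $E'\otimes A$ are globally generated, and such that $P\subset H^0(A)$ in some rational trivialization. Let $\tau<\nu(E)$ and $\tau'<\nu(E')$, with $\tau+\tau'>0$. By Theorem \ref{hilbert}, for large divisible $m_0$ the space $H^0(\Sym^{m_0}E)$ has full rank and $\rho\ge\tau m_0$. The same holds for $E'$ and $\tau'$. Put $r=\rk E$ and
$$N_j=(\Sym^{m_0}E\otimes\Sym^{m_0}E')^{\otimes j}\otimes(E\otimes E')^{\otimes rm_0},\qquad A_j=A^{2j+2rm_0}.$$
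By the main theorem and Proposition \ref{elem}, the space $H^0(N_j\otimes A_j)$ has full rank and $\rho\ge jm_0(\tau+\tau')$.

Let $m=(j+r)m_0$. By Cauchy's formula, $\Sym^m(E\otimes E')$ is the sum of the products $\mathbb S_\lambda E\otimes\mathbb S_\lambda E'$ of Schur functors, over the partitions $\lambda$ of $m$ with at most $r$ parts. The bundle $\mathbb S_\lambda E$ is a quotient of $\bigotimes_i\Sym^{\lambda_i}E$, and $\sum_i\lfloor\lambda_i/m_0\rfloor\ge j$. So each summand is a quotient of $N_j$. By Proposition \ref{elem}, the space $H^0(\Sym^m(E\otimes E')\otimes A_j)$ also has full rank and $\rho\ge jm_0(\tau+\tau')$.

Let $Z\subset\mathbb P(E\otimes E')$ be horizontal, and let $\xi$ be the ample class $\mathcal O(1)$. For large $j$ the restriction to $H^0(Z_\eta,m\xi)$ is onto over $F$. Therefore
$$h^0(Z,m\xi+\pi^*A_j)\ge\big(jm_0(\tau+\tau')\big)^n\dim_FH^0(Z_\eta,m\xi).$$
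Letting $j\to\infty$, we get $h_D(Z)\ge(\tau+\tau')^n$ for $D=\xi+\frac2{m_0}\pi^*A$. Now let $m_0\to\infty$.
\end{proof}

\subsection{Chern characters in the case of abelian varieties}
Let $X$ be an abelian variety. A vector bundle $E$ satisfies $IT_0$ if $H^i(E\otimes\alpha)=0$ for all $i>0$ and all $\alpha\in\operatorname{Pic}^0(X)$. Ample line bundles have this property, and it is preserved by tensor products \cite[Proposition 3.1]{PP}. Call such a bundle {\it $h$-semistable} if each space $H^0(E\otimes\alpha)$ has full rank and is semistable. In characteristic zero, high twists of Gieseker semistable bundles are examples, by the theorem of Le Potier and Simpson.

\begin{Th}\label{abelian}
For $h$-semistable bundles $E$ and $E'$ of ranks $r$ and $r'$,
$$\Big(\frac{\ch_n(E\otimes E')}{rr'}\Big)^{1/n}\ge\Big(\frac{\ch_n(E)}r\Big)^{1/n}+\Big(\frac{\ch_n(E')}{r'}\Big)^{1/n}.$$
\end{Th}
\begin{proof}
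Let $[q]$ be multiplication by an integer $q$ prime to the characteristic. For a coherent sheaf $N$ we have $H^i([q]^*N)=\bigoplus_\alpha H^i(N\otimes\alpha)$, where $\alpha$ runs over the $q^{2n}$ points of $q$-torsion in $\operatorname{Pic}^0(X)$. In particular $[q]^*E$ satisfies $IT_0$, and $h^0([q]^*E)=q^{2n}\ch_n(E)$.

Subspaces of the generic fiber of $[q]^*E$ which are invariant under the deck transformations come from saturated subsheaves $N\subset E$. For these,
$$h^0([q]^*N)\le q^{2n}\,\rk N\cdot\ch_n(E)/r.$$
By Corollary \ref{invariant}, the space $H^0([q]^*E)$ is semistable, of density $q^{2n}\ch_n(E)/r$. The same holds for $E'$.

Fix an ample line bundle $A$ with $P\subset H^0(A)$. The product of $P$ with the two spaces of sections lies in $H^0([q]^*(E\otimes E')\otimes A)$. This bundle has no higher cohomology. By Riemann--Roch its space of sections has dimension $q^{2n}\ch_n(E\otimes E')+O(q^{2n-2})$. Apply the main theorem and let $q\to\infty$.
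\end{proof}

For two line bundles on a surface, Theorem \ref{abelian} is the Hodge index inequality. For $E=E'$ and $n=2,3,4$ it reads, respectively,
$$c_1^2\ge2r\ch_2,\qquad c_1\ch_2\ge3r\ch_3,\qquad 2c_1\ch_3+\ch_2^2\ge14\,r\ch_4 .$$
The first of these is again Bogomolov's inequality.

\end{document}
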